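\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\def\e{\varepsilon}
\def\ii{{\rm i}}
\def\soft{\text{\rm soft}}
\def\stiff{\text{\rm stiff}}
\def\Ah{\mathfrak A^{\rm hom}}
\def\E{\mathbb E}
\def\H{\mathcal H}
\def\S{\mathcal S}
\def\R{\mathcal R}
\def\A{\mathcal A}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Critical-contrast PDEs with random micro-resonances]{Critical-contrast PDEs with random micro-resonances: apparent absorption, the threshold for homogenisation, and a universal random limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A critical-contrast composite in dimension $d=2,3$, with inclusions of size $\e$ and random stiffness, is studied at the frequencies where the inclusions resonate. The absorbing time-dispersive model predicted by homogenisation is shown to hold if and only if the distance from the spectral parameter to the real axis is much larger than $\e^d$. Below this threshold, and in particular at real frequencies, the resolvent converges in law, in the operator norm, to that of a random medium determined by the homogenised coefficients alone. It follows that the response of a lossless sample is asymptotically Cauchy distributed, with half-width equal to the predicted absorption, and that its eigenvalues converge to a point process with level repulsion.
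\end{abstract}
\maketitle

\section{Introduction}

A composite whose components are not dispersive can respond to waves as a dispersive medium, provided that its inclusions resonate at wavelengths much larger than their size. This mechanism underlies many designs of metamaterials. Its basic mathematical model is the equation
\[
A_\e u-zu=f,\qquad A_\e u=-{\rm div}(a_\e\nabla u),
\]
where $z$ is the square of the frequency, and $a_\e$ equals one in a connected ``stiff'' matrix and is of order $\e^2$ in ``soft'' inclusions of size $\e$. For periodic composites, Zhikov \cite{Z} found that the field in the matrix is governed, as $\e\to0$, by an equation of the form
\begin{equation}\label{zh}
-{\rm div}(A^{\rm hom}\nabla w)-\mathfrak B(z)w=f.
\end{equation}
The function $\mathfrak B$ is meromorphic, and its poles are Dirichlet eigenvalues of the inclusion (the micro-resonances). Norm-resolvent asymptotics were obtained by Cherednichenko and Cooper \cite{CC}, and by Cherednichenko, Ershova and Kiselev \cite{CEK}, who derived them from the Kre\u\i n formula and related \eqref{zh} to time-dispersive media \cite{FS}. For later developments see \cite{CKS,CK}.

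Dispersion is strongest near the poles, and there the periodic model is fragile. If the stiffnesses of the inclusions are continuously distributed, however narrowly, each pole spreads over a band on which $\Im\mathfrak B(\lambda+\ii0)>0$. Equation \eqref{zh} then describes a medium that absorbs energy, although $A_\e$ is self-adjoint. Bouchitt\'e, Bourel and Manca \cite{BBM} arrived at such a law by homogenising lossy random rods and removing the losses afterwards. In structural acoustics the effect is known as apparent damping \cite{PSR,W}. A lossless sample cannot obey this law at a real frequency, since its response to a real load is real. Two questions arise: (i) how close to the real axis, or equivalently for how long a time, is the dispersive model valid; (ii) what replaces it at real frequencies?

For random critical-contrast media, two-scale resolvent convergence and convergence of the spectrum as a set were established in \cite{CCV1,CCV2}, error estimates in \cite{BDG,BCCV}, and localisation near band edges in \cite{CT}. To our knowledge, none of these works describes the limit of the resolvent inside a resonance band on the scale $\e^d$ of the eigenvalue spacing, which is where both questions are decided. We answer them for $d=2,3$, for periodic or non-periodic arrangements of inclusions with independent stiffnesses, in a band generated by one resonant mode. Write $\mathfrak B(\lambda+\ii0)=b+\ii\pi\nu$ and let $z\to\lambda$, $\Im z\ge0$. The results are as follows.
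\begin{enumerate}
\item The model \eqref{zh} holds in the operator norm whenever $\Im z\gg\e^d$, and fails otherwise (Theorems \ref{main} and \ref{cauchy}).
\item For $\Im z=O(\e^d)$, including real $z$, the limit is the random medium
\begin{equation}\label{formal}
-{\rm div}(A^{\rm hom}\nabla w)-\Bigl(b+\sum_k\frac{\delta_{y_k}}{a_k-\zeta}\Bigr)w=f,
\end{equation}
where $(y_k,a_k)$ is a Poisson process of intensity $\nu\,dy\,da$ and $\zeta$ is a rescaled frequency (Theorems \ref{model} and \ref{main}). The microstructure enters \eqref{formal} only through $A^{\rm hom}$ and $\mathfrak B(\lambda+\ii0)$.
\item The response of a lossless sample to a given load is asymptotically Cauchy distributed. Its median and half-width are the real and imaginary parts of the response predicted by \eqref{zh} (Theorem \ref{cauchy}).
\item The rescaled eigenvalues of $A_\e$ converge to a stationary point process. Its points repel each other, although the inclusions are independent and each eigenfunction is concentrated on boundedly many of them (Theorem \ref{levels}).
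\end{enumerate}

As in \cite{CEK}, we begin by eliminating the interior of the inclusions through a Kre\u\i n formula. What remains cannot be treated as a perturbation in the usual way: the sum in \eqref{formal} does not converge absolutely, and the field is singular at a dense set of points. We give each resonator its own spectral cut-off, growing with its detuning, and regard the part of the field above that cut-off as a separate unknown. A single second-moment estimate then controls the multiple scattering to all orders, uniformly in $\e$.

Several ideas are borrowed. The splitting just described is in the spirit of the paracontrolled construction of the Anderson Hamiltonian \cite{GIP,AC}. Finite truncations of \eqref{formal} are Foldy's equations \cite{F}, that is, point interactions \cite{AGHH}; deterministic limits of many weak point interactions go back to \cite{FHT}. The link between Cauchy disorder and complex coefficients appears in Lloyd's model \cite{L}. Our passage from stationarity to the Cauchy law follows Aizenman and Warzel \cite{AW}, and a rank-one analogue of our eigenvalue process occurs for the Anderson model on the complete graph \cite{ASW}.

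\section{Problem setup and some preliminaries}

\subsection{The composite and its Zhikov function}
Let $d\in\{2,3\}$, let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, and let $\e\le1$ run through a sequence tending to zero. The inner product and norm of $L^2(\Omega)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$; the latter also denotes operator norms. Constants $C,c>0$ do not depend on $\e$, on the inclusion, or on the random sample. Convergence in probability includes the assertion that the quantities involved are defined with probability tending to one.

Let $Q=(-1/2,1/2)^d$, and let $Q_\soft$ be a smooth domain such that $\overline{Q}_\soft\subset Q$ and $Q\setminus\overline{Q}_\soft$ is connected. For each $\e$ we are given disjoint cubes $x_n+\e O_nQ\subset\Omega$, with orthogonal matrices $O_n$; there are at most $|\Omega|\e^{-d}$ of them. The inclusions are $B_n=x_n+\e O_nQ_\soft$. We put $\Omega_\stiff=\Omega\setminus\bigcup_n\overline B_n$ and write $P_\stiff$ for multiplication by its indicator. The geometry is subject to two assumptions.
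\begin{enumerate}
\item[(A1)] The measures $\e^d\sum_n\delta_{x_n}$ converge weakly to $\theta\,dx$, with a constant $\theta>0$. Hence $P_\stiff$ converges weakly to $\theta_\stiff:=1-\theta|Q_\soft|>0$.
\item[(A2)] There is a constant positive definite matrix $A^{\rm hom}$ with the following property. For $f\in L^2(\Omega)$, solve $-\Delta w=f$ in $\Omega_\stiff$, with the Dirichlet condition on $\partial\Omega$ and the Neumann condition on each $\partial B_n$, and extend $w$ harmonically into the inclusions. Then $w\to\theta_\stiff Gf$ in $L^2(\Omega)$, where $G$ is the inverse of the Dirichlet operator $\Ah=-{\rm div}(A^{\rm hom}\nabla\,\cdot)$ in $\Omega$.
\end{enumerate}
These hold for the periodic arrangement (Model I of \cite{CEK}), and for almost every realisation of a stationary ergodic one \cite[Chapters 3, 8]{JKO}. The kernel $G(x,y)$ of $G$ belongs to $L^2(\Omega\times\Omega)$.

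The operator $A_\e$ is defined by the form $\int_\Omega a_\e|\nabla u|^2$ on $H_0^1(\Omega)$, with $a_\e=1$ in $\Omega_\stiff$ and $a_\e=\e^2\omega_n$ in $B_n$. Let $\lambda_j$ and $\varphi_j$ be the Dirichlet eigenvalues, counted with multiplicity, and real orthonormal eigenfunctions of $Q_\soft$, and let $m_j=\int\varphi_j$. We fix $\lambda>0$ and assume the following.
\begin{enumerate}
\item[(A3)] The $\omega_n$ are independent copies of a random variable $\omega$ with a bounded density $\varrho$ supported in $[\omega_-,\omega_+]\subset(0,\infty)$. There is exactly one index $j=j_*$ with $\lambda\in[\omega_-\lambda_j,\omega_+\lambda_j]$. Writing $\lambda_*$, $m_*$ for $\lambda_{j_*}$, $m_{j_*}$, we have $m_*\ne0$, and $\varrho$ is positive and H\"older continuous near $\lambda/\lambda_*$.
\end{enumerate}
The disorder may be arbitrarily weak. For $j_*=1$ the conditions on the mode are automatic if $\omega_+\lambda_1<\omega_-\lambda_2$.

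The Zhikov function is
\[
\mathfrak B(z)=z\Bigl(\theta_\stiff+\theta\sum_jm_j^2\,\E\frac{\omega\lambda_j}{\omega\lambda_j-z}\Bigr).
\]
Let $\mathfrak B_0(z)$ be the same expression without the term $j=j_*$; it is analytic near $\lambda$. Put $\sigma(z)=m_*^{-2}(\lambda^{-1}-z^{-1})$, and let $h$ be the density of $\sigma(\omega\lambda_*)$. It is bounded, compactly supported, and H\"older continuous near zero. The omitted term equals $\theta\int h(s)(s-\sigma(z))^{-1}ds$, so that
\begin{equation}\label{beta}
\beta:=\mathfrak B(\lambda+\ii0)=b+\ii\pi\nu,\qquad b=\mathfrak B_0(\lambda)+\theta\,{\rm p.v.}\!\int\frac{h(s)}s\,ds,\qquad \nu=\theta h(0)>0.
\end{equation}

\subsection{Operators on the stiff component}
Let $\H$ be the space of functions in $H^1_0(\Omega)$ that are harmonic in every $B_n$, with the inner product
\[
(w,\psi)=\int_{\Omega_\stiff}\bigl(w\overline\psi+\e^2\nabla w\cdot\nabla\overline\psi\bigr).
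\]
The extension and Poincar\'e inequalities on the unit cell give, after scaling,
\begin{equation}\label{ext}
\|\nabla w\|\le C\|\nabla w\|_{L^2(\Omega_\stiff)},\qquad \|w\|\le C\|w\|_\H,\qquad w\in\H.
\end{equation}
Denote by $\jmath$ the embedding of $\H$ in $L^2(\Omega)$. Define $L$ on $\H$ by $(Lw,\psi)=\int_{\Omega_\stiff}\nabla w\cdot\nabla\overline\psi$, so that $c\le L\le\e^{-2}$, and let $P_t$ be its spectral projection for $[0,t]$. By \eqref{ext} and the min-max principle, for fixed $t$ and small $\e$ the rank of $P_t$ is bounded and the unit ball of $\ran P_t$ is bounded in $H^1_0(\Omega)$.

The operator $G_\e:=\jmath L^{-1}\jmath^*$ satisfies $\|G_\e f\|_{H^1}\le C\|f\|_{H^{-1}}$. By (A1) and (A2), therefore, $G_\e f_\e\to Gf$ in $L^2(\Omega)$ whenever $f_\e\rightharpoonup f$. Hence
\begin{equation}\label{Gconv}
\|G_\e-G\|\to0.
\end{equation}

Let $\varphi_{j,n}$ be the normalised copy of $\varphi_j$ on $B_n$, let $\varphi_n=\varphi_{j_*,n}$, and put $g_n(f)=\e^{-d/2}m_*^{-1}\langle f,\varphi_n\rangle$. Then
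\begin{equation}\label{bessel}
\e^d\sum_n|g_n(f)|^2\le C\|f\|^2\quad(f\in L^2(\Omega)),\qquad \max_n|g_n(f)-f(x_n)|\to0\quad(f\in C(\overline\Omega)).
\end{equation}
Define $\delta_n\in\H$ by $(w,\delta_n)=g_n(w)$, and set $u_n=L^{-1}\delta_n$ and $G_{np}=(u_p,\delta_n)=G_{pn}$. These objects are real and deterministic.

\begin{lemma}\label{green}
For all $n$ and $t>0$,
\begin{gather*}
\|P_t\delta_n\|_\H\le Ct^{3/4},\qquad\|(1-P_t)u_n\|_\H\le Ct^{-1/4},\qquad 0\le(P_tu_n,\delta_n)\le Ct^{1/2},\\
\|L^{1/8}u_n\|_\H\le C,\qquad 0\le G_{nn}\le C\e^{-1}.
\end{gather*}
\end{lemma}
\begin{proof}
Let $N$ be the operator $-\Delta$ in $L^2(\Omega_\stiff)$ with the boundary conditions of (A2). Restriction identifies $\H$ with its form domain, and $L=N(1+\e^2N)^{-1}$. By \eqref{ext}, we have $\|w\|_{L^6(\Omega_\stiff)}\le C\|N^{1/2}w\|_{L^2(\Omega_\stiff)}$. For a symmetric Markov semigroup this inequality implies $\|e^{-sN}\|_{L^2\to L^\infty}\le Cs^{-3/4}$, with a constant depending only on the Sobolev constant \cite[Theorem 2.4.2]{D}.

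If $t\le\e^{-2}/2$, then any $w\in\ran P_t$ lies in the spectral subspace of $N$ for $[0,2t]$. The maximum principle in $B_n$ gives
\[
|g_n(w)|\le C\|w\|_{L^\infty(\Omega_\stiff)}\le Ct^{3/4}\|e^{N/t}w\|_{L^2(\Omega_\stiff)}\le Ct^{3/4}\|w\|_\H.
\]
If $t>\e^{-2}/2$, then $\|\delta_n\|_\H\le C\e^{-d/2}\le Ct^{3/4}$ by \eqref{bessel}. This proves the first bound. The others follow by summing it over dyadic intervals covering $[c,\e^{-2}]$.
\end{proof}

\subsection{The Kre\u\i n formula}
Fix a complex sequence $z=z_\e\to\lambda$ and a real sequence $\xi_\e$ with $\e^d\xi_\e\to0$. We call
\[
\alpha_n=\e^{-d}\sigma(\omega_n\lambda_*)-G_{nn}-\xi_\e
\]
the \emph{detuning} of the $n$th inclusion. The detunings are independent, and $\alpha_n$ has the density
\begin{equation}\label{dens}
\e^dh(\e^d\alpha+s_n)\le C\e^d,\qquad s_n:=\e^d(G_{nn}+\xi_\e),\qquad\max_n|s_n|\to0.
\end{equation}
In particular, $\E\sum_nF(\alpha_n)\le C\int F(\alpha)\,d\alpha$ for every $F\ge0$. Listing the inclusions in the order of increasing $|\alpha_n|$, we regard vectors indexed by them as elements of $\ell^2=\ell^2(\mathbb N)$. Let $J:L^2(\Omega)\to\ell^2$ be the partial isometry $(Jf)_n=\langle f,\varphi_n\rangle$.

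The non-resonant modes enter through the operators $K_z$ on $L^2(\Omega)$ and $U$ on $\H$ given by
\[
K_zf=P_\stiff f+\sum_n\sum_{j\ne j_*}\frac{\omega_n\lambda_j}{\omega_n\lambda_j-z}\langle f,\varphi_{j,n}\rangle\varphi_{j,n},\qquad
(Uw,\psi)=z\langle K_zw,\psi\rangle-\e^2\sum_n\omega_n\int_{B_n}\nabla w\cdot\nabla\overline\psi.
\]
By (A3) and \eqref{ext}, we have $\|K_z\|+\|U\|\le C$ for small $\e$. For $\zeta\in\mathbb C$, regarded as independent of $z$, consider the system
\begin{equation}\label{sys}
w=L^{-1}(\jmath^*f+Uw)+\sum_nq_nu_n,\qquad(\alpha_n-\zeta)q_n=\phi_n+g_n(w)-G_{nn}q_n.
\end{equation}
When it is uniquely solvable, we denote by $\S_\e(\zeta):(f,\phi)\mapsto(\jmath w,q)$ its solution operator on $L^2(\Omega)\oplus\ell^2$, and by $\R_\e(\zeta)$, $T_\e(\zeta)$ the two diagonal blocks.

\begin{lemma}\label{krein}
Let $\zeta=\e^{-d}\sigma(z)-\xi_\e$ and $c_z=(zm_*\e^{d/2})^{-1}$. If $\S_\e(\zeta)$ exists, then $A_\e-z$ is invertible and
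\[
(A_\e-z)^{-1}=z^{-1}(K_z-1)+\begin{pmatrix}K_z&c_zJ^*\end{pmatrix}\S_\e(\zeta)\begin{pmatrix}K_z\\ c_zJ\end{pmatrix}.
\]
In particular, $P_\stiff(A_\e-z)^{-1}P_\stiff=P_\stiff\R_\e(\zeta)P_\stiff$.
\end{lemma}
\begin{proof}
Let $A_0$ be the direct sum of the Dirichlet operators $-\e^2\omega_n\Delta$ in $B_n$, and extend $A_0^{-1}$ by zero to $L^2(\Omega_\stiff)$. The decomposition $H_0^1(\Omega)=\H\dotplus H_0^1(\bigcup B_n)$ is orthogonal for the form of $A_\e$. Hence $A_\e u=H$ if and only if $u=w+A_0^{-1}H$, where $w\in\H$ satisfies $\int_\Omega a_\e\nabla w\cdot\nabla\overline\psi=\langle H,\psi\rangle$ for all $\psi\in\H$.

The relation $H=f+zu$ becomes $(1-zA_0^{-1})H=f+zw$. With $q=m_*\e^{d/2}JH$, it is equivalent to
\[
H=K_z(f+zw)+zc_zJ^*q,\qquad \e^{-d}\bigl(\sigma(\omega_n\lambda_*)-\sigma(z)\bigr)q_n=c_z(Jf)_n+g_n(w).
\]
Substituting $H$ in the equation for $w$, we obtain \eqref{sys} with the data $(K_zf,c_zJf)$. Thus $A_\e-z$ is onto, and so invertible, and $u=(H-f)/z$ gives the formula.
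\end{proof}

The system \eqref{sys} at $\zeta$ is the system at $\zeta_0$ with $\phi$ replaced by $\phi+(\zeta-\zeta_0)q$. Let $E(f,\phi)=\phi$. It follows that $\S=\S_\e$ and $T=T_\e$ satisfy
\begin{equation}\label{move}
\S(\zeta)=\S(\zeta_0)+(\zeta-\zeta_0)\S(\zeta_0)E^*\bigl[1-(\zeta-\zeta_0)T(\zeta_0)\bigr]^{-1}E\S(\zeta_0),
\end{equation}
and that the left-hand side exists whenever the right-hand side does.

\section{Norm-resolvent asymptotics}
In this section the inclusions keep their original, deterministic labels. The norms being estimated do not depend on the labelling.

\subsection{Splitting of the field}
Put
\[
\tau_n=1+|\alpha_n|,\qquad P^{(n)}=P_{\sqrt{\tau_n}},\qquad u_n^>=(1-P^{(n)})u_n,\qquad d_n=(P^{(n)}u_n,\delta_n).
\]
These depend on $\alpha_n$ only, and Lemma \ref{green} gives
\begin{equation}\label{tau}
\|P^{(n)}\delta_n\|_\H^2\le C\tau_n^{3/4},\qquad\|u_n^>\|_\H^2\le C\tau_n^{-1/4},\qquad d_n^2\le C\tau_n^{1/2}.
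\end{equation}
If $w=L^{-1}F+\sum_pq_pu_p$, then splitting $\delta_n$ by means of $P^{(n)}$ yields the identity
\begin{equation}\label{split}
g_n(w)-G_{nn}q_n=(w,P^{(n)}\delta_n)+(F,u_n^>)+\sum_{p\ne n}(\delta_p,u_n^>)q_p-d_nq_n.
\end{equation}
We take the last three terms, together with $\phi_n$, as a new unknown $\tau_n^{7/16}r_n$.

Let $\mathcal Y$ be the Hilbert space of pairs $X=(w,r)$ with the squared norm $\|L^{1/8}w\|_\H^2+\sum_n|r_n|^2$, and let $\iota X=w$. For $v:\mathbb R\to\mathbb C$ define
\begin{gather*}
\mathsf F_nX=(w,P^{(n)}\delta_n)+\tau_n^{7/16}r_n,\qquad(\mathsf Q_vX)_n=v(\alpha_n)\mathsf F_nX,\\
\mathsf DF=\Bigl(L^{-1}F,\ \bigl\{\tau_n^{-7/16}(F,u_n^>)\bigr\}_n\Bigr),\qquad \mathsf I\phi=\Bigl(0,\ \bigl\{\tau_n^{-7/16}\phi_n\bigr\}_n\Bigr),\\
\mathsf Cq=\Bigl(\sum_nq_nu_n,\ \Bigl\{\tau_n^{-7/16}\Bigl(\sum_{p\ne n}(\delta_p,u_n^>)q_p-d_nq_n\Bigr)\Bigr\}_n\Bigr),
\end{gather*}
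and put $\mathsf A=\jmath\iota$, $\mathsf B=\mathsf D\jmath^*$, so that $\mathsf{AB}=G_\e$.

Let $v_\eta(\alpha)=(\alpha-\ii\eta)^{-1}$, $\eta\ge1$. By \eqref{split}, the system \eqref{sys} at $\zeta=\ii\eta$ is equivalent to
\[
X=\mathsf KX+\mathsf Bf+\mathsf I\phi,\qquad q=\mathsf Q_{v_\eta}X,\qquad\text{where }\ \mathsf K:=\mathsf DU\iota+\mathsf{CQ}_{v_\eta}.
\]
Therefore, whenever $1-\mathsf K$ is invertible,
\begin{equation}\label{rep}
\S_\e(\ii\eta)=\begin{pmatrix}\mathsf A\\ \mathsf Q_{v_\eta}\end{pmatrix}(1-\mathsf K)^{-1}\begin{pmatrix}\mathsf B&\mathsf I\end{pmatrix}.
\end{equation}

The operators $\iota$, $\mathsf A$, $\mathsf I$ are uniformly bounded, and $\|\mathsf F_n\|^2\le C\tau_n^{7/8}$. For $t\ge1$, Lemma \ref{green} gives $\|(1-P_t)u_n^>\|_\H^2\le C\max(t,\sqrt{\tau_n})^{-1/2}\le Ct^{-1/8}\tau_n^{-3/16}$. Since $7/8+3/16>1$, we obtain from \eqref{dens} that
\begin{equation}\label{Dest}
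\E\|\mathsf D\|^2\le C,\qquad\E\|\mathsf D(1-P_t)\|^2\le Ct^{-1/8}.
\end{equation}

\subsection{Fluctuations and the mean}
Define the deterministic operator $\mathsf M_v$ on $\H$ by
\[
\mathsf M_vw=\sum_n\E\bigl[v(\alpha_n)(w,P^{(n)}\delta_n)\bigr]\delta_n.
\]
The following lemma is the main estimate of the paper.

\begin{lemma}\label{fluct}
Suppose that $|v(\alpha)|\le C(1+|\alpha|+\rho)^{-1}$ with $\rho\ge1$. Then
\[
\E\|\mathsf Q_v\|^2+\E\|\mathsf{CQ}_v-\mathsf{DM}_v\iota\|^2\le C\rho^{-1/8}.
\]
\end{lemma}
\begin{proof}
The rows $\mathsf Q_n=v(\alpha_n)\mathsf F_n$ are independent random elements of the Hilbert space $\mathcal Y^*$. By \eqref{dens},
\[
\E\|\mathsf Q_n\|^2\le C\e^d\int\frac{(1+|\alpha|)^{7/8}}{(1+|\alpha|+\rho)^2}\,d\alpha\le C\e^d\rho^{-1/8}.
\]
Summing over $n$ bounds $\E\|\mathsf Q_v\|^2$. Let $\overline{\mathsf Q}_nX=\E[v(\alpha_n)(w,P^{(n)}\delta_n)]$ and $Z_n=\mathsf Q_n-\overline{\mathsf Q}_n$. Both $\|\overline{\mathsf Q}_n\|^2$ and $\E\|Z_n\|^2$ are at most $\E\|\mathsf Q_n\|^2$. The part of $Z_n$ acting on $w$ has mean zero, and the remaining part involves the coordinate $r_n$ only. Hence the $Z_n$ are pairwise orthogonal in $L^2(\mathbb P;\mathcal Y^*)$.

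We estimate $\mathsf{CQ}_v-\mathsf{DM}_v\iota$ in the Hilbert--Schmidt norm. Its $w$-component is $\sum_nu_nZ_n$, whose expected squared norm is
\[
\sum_n\|L^{1/8}u_n\|_\H^2\,\E\|Z_n\|^2\le C\rho^{-1/8}.
\]
Its $r_n$-component is
\[
\tau_n^{-7/16}\Bigl(\sum_{p\ne n}(\delta_p,u_n^>)Z_p-(\delta_n,u_n^>)\overline{\mathsf Q}_n\Bigr)-\tau_n^{-7/16}d_n\mathsf Q_n.
\]
By \eqref{tau}, the last terms contribute at most $C\sum_n\E\|\mathsf Q_n\|^2\le C\rho^{-1/8}$. Now condition on $\alpha_n$. This fixes $u_n^>$ and does not affect the $Z_p$ with $p\ne n$. By \eqref{bessel} and \eqref{tau}, the conditional expected squared norm of the bracket is at most
\[
C\rho^{-1/8}\e^d\sum_p|g_p(u_n^>)|^2\le C\rho^{-1/8}\tau_n^{-1/4}.
\]
The brackets therefore contribute at most $C\rho^{-1/8}\E\sum_n\tau_n^{-9/8}\le C\rho^{-1/8}$.
\end{proof}

We apply the lemma in two limiting regimes.
\begin{enumerate}
\item[(I)] $v=v_\eta$, with $\e\to0$, $\eta\to\infty$, $\e^d\eta\to0$. Here $\rho=\eta$, and we put $c_0=\beta$ and $R=0$.
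\item[(II)] $v=v_\eta\mathbf 1_{\{|\alpha|>R\}}$, with $\eta$ fixed and $\e\to0$, $R\to\infty$, $\e^dR\to0$. Here $\rho=R$, and we put $c_0=b$.
\end{enumerate}

\begin{proposition}\label{mean}
In both regimes, $\|\mathsf Q_v\|\to0$ and $\|\mathsf DU\iota+\mathsf{CQ}_v-c_0\mathsf{BA}\|\to0$ in probability.
\end{proposition}
\begin{proof}
By Lemma \ref{fluct}, it suffices to show that $\|\mathsf DW\iota\|\to0$ for $W=U+\mathsf M_v-c_0\jmath^*\jmath$. We prove that $\|W\|\le C$, and that $\|P_tWP_t\|\to0$ in probability for each fixed $t$. The claim then follows from \eqref{Dest} and
\[
\|\mathsf DW\iota\|\le C\|\mathsf D\|\,\|P_tWP_t\|+C\|\mathsf D(1-P_t)\|+C\|\mathsf D\|t^{-1/8}.
\]

Put $\Gamma[c]=\e^d\sum_nc_n(\cdot,\delta_n)\delta_n$, so that $\|\Gamma[c]\|\le C\max_n|c_n|$ by \eqref{bessel}. The cut-off is even in $\alpha$. Pairing $\alpha$ with $-\alpha$, we get
\[
\mathsf M_v=\int_R^\infty\Gamma[c(\alpha)]P_{\sqrt{1+\alpha}}\,d\alpha,\qquad c_n(\alpha)=\frac{\alpha(h_n^+-h_n^-)+\ii\eta(h_n^++h_n^-)}{\alpha^2+\eta^2},\qquad h_n^\pm=h(s_n\pm\e^d\alpha).
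\]
Let $\kappa$ be the H\"older exponent of $h$. For small $\e$ we have $|h_n^+-h_n^-|\le C(\e^d\alpha)^\kappa$, and $h_n^\pm=0$ for $\e^d\alpha>C$. Thus $\int_R^\infty\max_n|c_n|\,d\alpha\le C$, and $\|W\|\le C$.

Substituting $s=\e^d\alpha$, we see from the same bounds and the $L^1$-continuity of translations that the real part of $\int_R^\infty c_n\,d\alpha$ tends to ${\rm p.v.}\int h(s)s^{-1}ds$. The imaginary part tends to $\pi h(0)$ in regime (I), and is $O(\eta/R)$ in regime (II). These limits are uniform in $n$. Moreover, $P_{\sqrt{1+\alpha}}P_t=P_t$ for $\alpha\ge t^2$, while $|c_n|\le C/\rho$ on the range of integration. In view of \eqref{beta},
\begin{equation}\label{Mlim}
\bigl\|\bigl(\mathsf M_v-\theta^{-1}(c_0-\mathfrak B_0(\lambda))\Gamma[1]\bigr)P_t\bigr\|\to0.
\end{equation}

Let $w_\e,\psi_\e\in\ran P_t$ be deterministic unit vectors. They are bounded in $H^1_0(\Omega)$, so along a subsequence they converge in $L^2(\Omega)$ to some $w,\psi$. We claim that
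\[
(\Gamma[1]w_\e,\psi_\e)\to\theta\langle w,\psi\rangle,\qquad(Uw_\e,\psi_\e)\to\mathfrak B_0(\lambda)\langle w,\psi\rangle\quad\text{in probability}.
\]
The gradient term of $U$ is $O(\e^2)$. The remaining forms are uniformly bounded on $L^2(\Omega)$, so it is enough to consider fixed continuous $w,\psi$. The first limit then follows from \eqref{bessel} and (A1). For the second, we write
\[
\langle K_zw,\psi\rangle=\langle P_\stiff w,\psi\rangle+\e^d\sum_nw(x_n)\overline{\psi(x_n)}\sum_{j\ne j_*}\frac{m_j^2\,\omega_n\lambda_j}{\omega_n\lambda_j-z}+o(1),
\]
and use (A1) and the fact that the sum over $n$ has variance $O(\e^d)$ after multiplication by $\e^d$. Together with \eqref{Mlim} this gives $(Ww_\e,\psi_\e)\to0$. As $P_t$ has bounded rank, $\|P_tWP_t\|\to0$ in probability.
\end{proof}

\subsection{First asymptotic result}
\begin{theorem}\label{local}
Let $\mathsf N=1+\beta\mathsf B(1-\beta G_\e)^{-1}\mathsf A$. In regime {\rm(I)}, the norm of $\mathsf N$ is bounded in probability, and
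\[
\|(1-\mathsf K)^{-1}-\mathsf N\|\to0,\qquad\|\R_\e(\ii\eta)-(\Ah-\beta)^{-1}\|\to0\qquad\text{in probability}.
\]
\end{theorem}
\begin{proof}
Since $G_\e$ is self-adjoint, $\|(1-\beta G_\e)^{-1}\|\le|\beta|/\Im\beta$. Hence $\mathsf N$ is bounded in probability, by \eqref{Dest}. As $\mathsf{AB}=G_\e$, we have $\mathsf N=(1-\beta\mathsf{BA})^{-1}$, and the first limit follows from Proposition \ref{mean}. The second follows from \eqref{rep}, \eqref{Gconv} and the identity $\mathsf{ANB}=(1-\beta G_\e)^{-1}G_\e$.
\end{proof}

\subsection{Removal of the detuned resonators}
In \eqref{sys}, replace $U$ by $b\jmath^*\jmath$, and put $q_n=0$ for $|\alpha_n|>R$, discarding the corresponding equations. The result is the system
\begin{equation}\label{trunc}
w=G_\e(f+bw)+\sum_nq_nu_n,\qquad(\alpha_n-\zeta)q_n=\phi_n+\langle f+bw,u_n\rangle+\sum_{p\ne n}G_{np}q_p,
\end{equation}
in which $w\in L^2(\Omega)$ and only indices with $|\alpha_n|,|\alpha_p|\le R$ occur. Its solution operator $\S_\e^R(\zeta)$ satisfies \eqref{move}.

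Pair the first equation with $f+bw$ and the second with $q$, and take imaginary parts. This gives
\begin{equation}\label{ward}
\Im\bigl(\langle w,f\rangle+\langle q,\phi\rangle_{\ell^2}\bigr)=\Im\zeta\,\|q\|_{\ell^2}^2.
\end{equation}
We record a consequence. If \eqref{ward} holds at $\zeta=\ii\eta$ and the block $T(\ii\eta)$ is compact, then $1+2\ii\eta T(\ii\eta)$ is an isometry of index zero, hence unitary. Therefore
\begin{equation}\label{cayley}
T(\ii\eta)=(\A-\ii\eta)^{-1}\oplus0
\end{equation}
for some self-adjoint operator $\A$ in $(\ker T(\ii\eta))^\perp$. The bracket in \eqref{move} with $\zeta_0=\ii\eta$ is then invertible for $\zeta\notin{\rm spec}\,\A$, and the norm of its inverse is at most $1+|\zeta-\ii\eta|/|\Im\zeta|$.

\begin{proposition}\label{remove}
As $\e\to0$, $R\to\infty$, $\e^dR\to0$, we have $\|\S_\e(\ii)-\S_\e^R(\ii)\|\to0$ in probability.
\end{proposition}
\begin{proof}
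Let $\gamma>0$. By Theorem \ref{local}, Lemma \ref{fluct} and \eqref{Dest}, we can fix $\eta$ and $C_\gamma$ so that, for all small $\e$, the norms of $(1-\mathsf K)^{-1}$, $\mathsf B$ and $\mathsf Q_{v_\eta}$ are at most $C_\gamma$ on an event of probability at least $1-\gamma$.

Let $v$ be as in regime (II). By \eqref{split}, the operator $\S^R_\e(\ii\eta)$ is given by \eqref{rep} with $v_\eta$ replaced by $v_\eta-v$ and $\mathsf K$ by $b\mathsf{BA}+\mathsf{CQ}_{v_\eta-v}$. Proposition \ref{mean} says that both replacements tend to zero in norm, in probability. So on the above event, outside a set of vanishing probability, $\S_\e(\ii\eta)$ and $\S^R_\e(\ii\eta)$ exist, are bounded, and differ by $o(1)$.

Now apply \eqref{move} with $\zeta_0=\ii\eta$ and $\zeta=\ii$. For $\S_\e^R$, the inverse of the bracket has norm at most $\eta$, by \eqref{cayley}. The bracket for $\S_\e$ differs from it by $o(1)$. Hence $\S_\e(\ii)$ and $\S^R_\e(\ii)$ also exist and differ by $o(1)$. Since $\gamma$ is arbitrary, the claim follows.
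\end{proof}

\section{Effective model for the homogenisation limit}

\subsection{The Poisson medium}
\begin{definition}
Let $\Pi=\{(y_k,a_k)\}$ be a Poisson process in $\Omega\times\mathbb R$ of intensity $\nu\,dy\,da$, listed in the order of increasing $|a_k|$. We denote by $\S^R(\zeta):(f,\phi)\mapsto(w,q)$ the solution operator on $L^2(\Omega)\oplus\ell^2$ of the system
\begin{equation}\label{lim}
w=G(f+bw)+\sum_kq_kG(\cdot,y_k),\qquad(a_k-\zeta)q_k=\phi_k+\langle f+bw,G(\cdot,y_k)\rangle+\sum_{l\ne k}G(y_k,y_l)q_l.
\end{equation}
Here only the points with $|a_k|\le R$ occur, and the other $q_k$ are zero.
\end{definition}

The first equation says that $(\Ah-b)w=f+\sum_kq_k\delta_{y_k}$. The second says that $(a_k-\zeta)q_k-\phi_k$ is the value at $y_k$ of $w-q_kG(\cdot,y_k)$. This is the meaning of \eqref{formal}.

The identities \eqref{move} and \eqref{ward} hold for \eqref{lim} as well. For $\Im\zeta\ne0$, a solution of the homogeneous system therefore has $q=0$, and $w$ is then an element of $\ker(\Ah-b)$ vanishing at all the $y_k$ that occur. This kernel is a finite-dimensional space of continuous functions, and $\{y_k\}$ is almost surely dense in $\Omega$. By the Fredholm alternative, almost surely $\S^R(\ii)$ exists for all large $R$. It is compact.

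From now on, the indices $k,l$ applied to inclusions refer to the order of increasing $|\alpha_n|$.

\begin{lemma}\label{couple}
The composites and $\Pi$ can be realised on one probability space so that $(x_k,\alpha_k)\to(y_k,a_k)$ almost surely for each $k$. On any such space, $\|\S^R_\e(\ii)-\S^R(\ii)\|\to0$ in probability as $\e\to0$, on the event that $\S^R(\ii)$ exists.
\end{lemma}
\begin{proof}
The points $(x_n,\alpha_n)$ are independent, and each lies in a given bounded set with probability $O(\e^d)$. By (A1) and \eqref{dens}, their total intensity converges vaguely to $\nu\,dy\,da$. Hence the point measures converge in law to $\Pi$, and the first claim follows from the Skorokhod representation \cite[Theorems 16.18, 4.30]{K}. The point measure determines all the $\omega_n$, so this is a coupling of the composites.

In view of \eqref{Gconv}, the second claim follows once we show that, in probability,
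\begin{equation}\label{coef}
\|u_k-G(\cdot,y_k)\|\to0,\qquad G_{kl}\to G(y_k,y_l)\quad(k\ne l).
\end{equation}
Let $\psi_i\in C(\overline\Omega)$ be a real orthonormal eigenbasis of $G$, and let $G^M(x,y)=\sum_{i\le M}\psi_i(x)(G\psi_i)(y)$. By Lemma \ref{green}, $u_n$ is within $Ct^{-1/4}$ in $L^2(\Omega)$ of $P_tu_n$, whose $H^1$-norm is at most $Ct^{1/2}$. So the $u_n$, for all $n$ and $\e$, form a precompact set in $L^2(\Omega)$, and their expansions in $\psi_i$ converge uniformly. Moreover $\langle u_n,\psi_i\rangle=g_n(G_\e\psi_i)$, and \eqref{Gconv}, \eqref{bessel} give $\e^d\sum_n|g_n(G_\e\psi_i)-(G\psi_i)(x_n)|^2\to0$. Thus
\[
\lim_{M\to\infty}\limsup_{\e\to0}\ \e^d\sum_n\|u_n-G^M(\cdot,x_n)\|^2=0.
\]
Since $G_{np}=g_p(u_n)$, another use of \eqref{bessel} gives the same for $\e^{2d}\sum_{n,p}|G_{np}-G^M(x_n,x_p)|^2$.

The events $|\alpha_n|\le R$ are independent and have probability at most $CR\e^d$. Hence the expected sum of these squared errors, over the inclusions and the pairs of distinct inclusions with detunings in $[-R,R]$, tends to zero in the same iterated limit. The corresponding expectations for $\Pi$ are at most $C_R\|G-G^M\|_{L^2(\Omega\times\Omega)}^2$. As $G^M$ is continuous and $R$ is arbitrary, \eqref{coef} follows.
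\end{proof}

\subsection{Self-adjointness of the limit}
Let $G_\beta(x,y)$ be the kernel of $(\Ah-\beta)^{-1}$. All limits in the next theorem are in probability, and limits of operators are in norm.

\begin{theorem}\label{model}
There is a random meromorphic function $\S(\zeta)$, determined by $\Pi$, whose values are compact operators on $L^2(\Omega)\oplus\ell^2$, and which has the following properties. Its diagonal blocks are denoted by $\R(\zeta)$ and $T(\zeta)$.
\begin{enumerate}
\item $T(\zeta)=(\A-\zeta)^{-1}$ for a self-adjoint operator $\A$ in $\ell^2$. The poles of $\S$ are the eigenvalues of $\A$, and $\S$ satisfies \eqref{ward}.
\item A fixed $\zeta\in\mathbb C$ is almost surely not an eigenvalue of $\A$, and $\S^R(\zeta)\to\S(\zeta)$ as $R\to\infty$. Under the coupling of Lemma \ref{couple}, $\S_\e(\zeta_\e)\to\S(\zeta)$ for every sequence $\zeta_\e\to\zeta$.
\item For $s\in\mathbb R$, replacing every $a_k$ by $a_k-s$ almost surely replaces $\S(\zeta)$ by $\S(\zeta+s)$, up to relabelling the points. In particular, the laws of $\R(\cdot)$ and of the spectrum of $\A$ are invariant under real translations.
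\item As $\eta\to\infty$, we have $\R(\ii\eta)\to(\Ah-\beta)^{-1}$, and $-\eta^2T(\ii\eta)_{kl}\to G_\beta(y_k,y_l)$ for $k\ne l$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Construction.} By Proposition \ref{remove} and Lemma \ref{couple}, for large $R$ and then small $\e$, the operator $\S^R(\ii)$ is close to $\S_\e(\ii)$ with probability close to one. Hence $\S^R(\ii)$ is a Cauchy family in probability. Its limit $\S(\ii)$ is compact, satisfies \eqref{ward}, and is also the limit of $\S_\e(\ii)$. By \eqref{cayley}, $T(\ii)=(\A-\ii)^{-1}\oplus0$, where $\A$ has discrete spectrum.

Define $\S(\zeta)$ by \eqref{move} with $\zeta_0=\ii$. Then $T(\zeta)=(\A-\zeta)^{-1}\oplus0$. By \eqref{move} again, the limits in (2) hold at every $\zeta$ that is almost surely not an eigenvalue, and in particular at non-real $\zeta$. So \eqref{ward} holds for non-real $\zeta$, and by continuity everywhere off the spectrum.

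\emph{Translations.} Replace $\xi_\e$ by $\xi_\e+s$. The new system \eqref{sys} at $\zeta$ is the old one at $\zeta+s$, and the new points converge almost surely to the translate of $\Pi$, which has the same law as $\Pi$. Applying the construction to both sequences gives (3). Here the relabelling permutations converge pointwise, which suffices because $\S$ is compact. It follows that $\mathbb P(s\in{\rm spec}\,\A)$ does not depend on $s$. The spectrum is countable, so this probability is zero by Fubini's theorem. This proves (2).

\emph{Large $\eta$.} The first limit in (4) follows from Theorem \ref{local} and (2). Let $e_l$ be the $l$th basis vector of $\ell^2$, and let $V_l=v_\eta(\alpha_l)$. Since $\mathsf{KI}e_l=V_l\mathsf Ce_l$, the formula \eqref{rep} gives
\begin{equation}\label{entries}
T_\e(\ii\eta)_{kl}=V_k\mathbf 1_{\{k=l\}}+V_kV_l\,\mathsf F_k(1-\mathsf K)^{-1}\mathsf Ce_l.
\end{equation}
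For fixed $k$, the norm of $\mathsf F_k$ is bounded in probability. So is the norm of $\mathsf Ce_l$, because independence, \eqref{bessel} and \eqref{tau} give
\[
\E\sum_p\mathbf 1_{\{|\alpha_p|\le R\}}\|\mathsf Ce_p\|^2\le CR+CR\,\E\sum_n\tau_n^{-7/8}\e^d\sum_p|g_p(u_n^>)|^2\le CR,
\]
where the sums use the deterministic labels. By Theorem \ref{local} we may therefore replace $(1-\mathsf K)^{-1}$ by $\mathsf N$ in \eqref{entries}, with an error $o(1)V_kV_l$. Directly from the definitions,
\[
\mathsf F_k\mathsf Ce_l=G_{kl}\quad(k\ne l),\qquad\mathsf{AC}e_l=u_l,\qquad\mathsf F_k\mathsf Bf=\langle f,u_k\rangle.
\]
So for $k\ne l$ we have $\mathsf F_k\mathsf{NC}e_l=G_{kl}+\beta\langle(1-\beta G_\e)^{-1}u_l,u_k\rangle$, which tends to $G_\beta(y_k,y_l)$ by \eqref{coef}. Letting $\e\to0$ and then $\eta\to\infty$ proves (4).

For $k=l$, the same formula \eqref{entries} gives $-\ii\eta T(\ii\eta)_{kk}\to1$. But $-\ii\eta T(\ii\eta)$ converges strongly to the projection onto $(\ker T(\ii))^\perp$. Hence this kernel is almost surely trivial, which proves (1).
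\end{proof}

\subsection{General homogenisation result}
We can now state the main result. The natural unit of the spectral parameter is $\varkappa_\e=m_*^2\lambda^2\e^d$.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A3)}. Let $z_\e\to\lambda$, $\Im z_\e\ge0$, and $\Im z_\e/\varkappa_\e\to\eta\in[0,\infty]$.
\begin{enumerate}
\item If $\eta=\infty$, then, in probability,
\[
\bigl\|P_\stiff\bigl[(A_\e-z_\e)^{-1}-\bigl(\Ah-\mathfrak B(\lambda+\ii0)\bigr)^{-1}\bigr]P_\stiff\bigr\|\to0.
\]
\item If $\eta<\infty$, then the composites and $\Pi$ can be realised on one probability space so that, in probability,
\[
\bigl\|P_\stiff\bigl[(A_\e-z_\e)^{-1}-\R(\ii\eta)\bigr]P_\stiff\bigr\|\to0,\qquad
\bigl\|\varkappa_\e(A_\e-z_\e)^{-1}-J^*(\A-\ii\eta)^{-1}J\bigr\|\to0.
\]
\end{enumerate}
The joint law of $\R$ and $\A$ depends only on $\Omega$, $A^{\rm hom}$ and $\mathfrak B(\lambda+\ii0)$.
\end{theorem}
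\begin{proof}
Take $\xi_\e=\e^{-d}\Re\sigma(z_\e)$. In Lemma \ref{krein} we then have $\zeta=\ii\eta_\e$, where
\[
\eta_\e=\frac{\Im z_\e}{m_*^2|z_\e|^2\e^d}\to\eta,\qquad\e^d\eta_\e\to0.
\]
Part (1) follows from Theorem \ref{local}. If $\eta<\infty$, then $\S_\e(\ii\eta_\e)\to\S(\ii\eta)$ by Theorem \ref{model}. This gives the first limit in (2). It also gives the second, since $K_z$ is bounded, $\varkappa_\e c_z\to0$ and $\varkappa_\e c_z^2\to1$. The last assertion is clear from \eqref{lim}.
\end{proof}

\section{Time dispersion and the statistics of the limit}

\subsection{The law of the response}
For a load $f\in L^2(\Omega)$, $f\ne0$, applied to the stiff component, define the response of the composite and the response predicted by homogenisation by
\[
F_\e=\bigl\langle(A_\e-z_\e)^{-1}P_\stiff f,P_\stiff f\bigr\rangle,\qquad F^{\rm hom}=\theta_\stiff^2\bigl\langle(\Ah-\beta)^{-1}f,f\bigr\rangle.
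\]
Note that $\Im F^{\rm hom}=\pi\nu\theta_\stiff^2\|(\Ah-\beta)^{-1}f\|^2>0$.

\begin{theorem}\label{cauchy}
Let $z_\e$ and $\eta$ be as in Theorem \ref{main}. If $\eta=\infty$, then $F_\e\to F^{\rm hom}$ in probability. If $\eta<\infty$, then $F_\e$ converges in law to a random variable that is not almost surely constant. If $\eta=0$, this variable is real and has the Cauchy density
\[
x\mapsto\frac1\pi\,\frac{\Im F^{\rm hom}}{|x-F^{\rm hom}|^2}.
\]
\end{theorem}
\begin{proof}
The limit operators in Theorem \ref{main} are compact, and $P_\stiff f\rightharpoonup\theta_\stiff f$. This proves the first claim. For $\eta<\infty$ it shows that $F_\e$ converges in law to $F(\ii\eta)$, where $F(\zeta)=\theta_\stiff^2\langle\R(\zeta)f,f\rangle$. By Theorem \ref{model}, the function $F$ is meromorphic, is real on the real axis, and satisfies $\Im F\ge0$ in the upper half-plane. Its law is invariant under real translations, and $F(\ii\eta')\to F^{\rm hom}$ in probability as $\eta'\to\infty$.

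Suppose that $F(\ii\eta)$ is almost surely equal to a constant. Then $F(s+\ii\eta)$ equals the same constant for all rational $s$, and so $F$ is constant. Its value is real and equal to $F^{\rm hom}$, which is impossible.

For $t\ge0$, the function $\zeta\mapsto\E e^{\ii tF(\zeta)}$ is analytic in the upper half-plane and independent of $\Re\zeta$. It is therefore constant, and equal to $e^{\ii tF^{\rm hom}}$. Letting $\zeta\to0$ gives $\E e^{\ii tF(0)}=e^{\ii tF^{\rm hom}}$ for $t\ge0$, which identifies the Cauchy law.
\end{proof}

The threshold has a direct meaning in the time domain. Let $u$ solve $u_{tt}+A_\e u=e^{-\ii\sqrt\lambda\,t}P_\stiff f$ with zero initial data. Its mean amplitude over a time $t_\e$ is
\[
\frac1{t_\e}\int_0^\infty e^{-t/t_\e}e^{\ii\sqrt\lambda\,t}u(t)\,dt=\bigl(A_\e-(\sqrt\lambda+\ii/t_\e)^2\bigr)^{-1}P_\stiff f.
\]
By Theorems \ref{main} and \ref{cauchy}, on the stiff component this amplitude is that of the absorbing time-dispersive medium for $1\ll t_\e\ll\e^{-d}$. From $t_\e\sim\e^{-d}$ onwards it depends on the sample.

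\subsection{Eigenvalues and eigenfunctions}
Let $N_s$ be the number of eigenvalues of $\A$ in $[-s,s]$, counted with multiplicity.

\begin{theorem}\label{levels}
\begin{enumerate}
\item The eigenvalues of $\varkappa_\e^{-1}(A_\e-\lambda)$ converge in law, as a point process on $\mathbb R$, to the eigenvalues of $\A$.
\item For every $s,\gamma>0$ there is $k$ such that the following holds for small $\e$, with probability at least $1-\gamma$. Every normalised eigenfunction of $A_\e$ with eigenvalue within $s\varkappa_\e$ of $\lambda$ has at least $1-\gamma$ of its squared norm in $k$ inclusions.
\item The limit process is stationary and $\E N_s=2s\nu|\Omega|$, whereas $\E N_s(N_s-1)=o(s^2)$ as $s\to0$. In particular, it is not a Poisson process.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem \ref{main} with $z_\e=\lambda+\ii\varkappa_\e$. Use $J$ to embed $L^2(\Omega)$ in $\ker J\oplus\ell^2$, and extend operators by zero. Since $JJ^*\to1$ strongly, the compact normal operators $\varkappa_\e(A_\e-z_\e)^{-1}$ and $(\A-\ii)^{-1}$ differ by $o(1)$ in norm. Their Riesz projections for non-zero eigenvalues are therefore close in norm. This proves (1). It also proves (2), because the spectral projection of $\A$ for $[-s,s]$ has finite rank.

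For (3), let $\chi$ be this projection, and let $\chi^{kl}$ and $T^{kl}(\zeta)$ be the $2\times2$ compressions of $\chi$ and $T(\zeta)$ to the span of $e_k,e_l$. Then
\[
N_s=\sum_k\chi_{kk},\qquad N_s(N_s-1)=\sum_{k\ne l}\det\chi^{kl}.
\]
We evaluate the expectations by the Mecke formula \cite[Theorem 4.4]{LP}. It replaces each sum by an integral, with respect to $\nu\,dy\,da$, over one or two points added to $\Pi$. We may regard $\S(\ii)$ as the almost sure limit of $\S^R(\ii)$ along a fixed sequence of values of $R$. By the same formula, Theorem \ref{model} then applies to the enlarged configuration for almost every choice of the added points. Changing the coordinate $a$ of an added point changes $\A$ by the same multiple of the projection onto the corresponding basis vector. Indeed, in \eqref{lim} the change can be absorbed in $\phi$, and this relation survives the limit $R\to\infty$.

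Spectral averaging for rank-one perturbations \cite{SW} gives $\int\chi_{kk}\,da_k=2s$. Hence $\E N_s=2s\nu|\Omega|$.

For the second moment, note first that $T_{kl}$ and $\det T^{kl}$ are not identically zero when $k\ne l$. For the determinant this holds because $\Im T(\ii)$ is positive and injective. For $T_{kl}$ it follows from Theorem \ref{model}(4), since $G_\beta(\cdot,y)$ is real-analytic and not identically zero in $\Omega\setminus\{y\}$. So the real zeros and poles of all these functions form a countable set. Its law is translation invariant, and it almost surely does not contain $0$.

Now fix $\Pi$ and the positions $y,y'$ of two added points, labelled $k,l$, and let their other coordinates $a,a'$ vary. The resolvent formula for rank-two perturbations gives
\[
T^{kl}(\zeta)^{-1}=\diag(a,a')-Z(\zeta),
\]
where $Z$ is a symmetric matrix independent of $a,a'$. It is Hermitian for real $\zeta$, and $\Im Z(\zeta)\ge\Im\zeta$ in the upper half-plane. Since $\chi\le2s\,\Im T(\ii s)$, Minami's inequality \cite[Lemma 2]{M} yields
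\[
\Phi_s:=s^{-2}\iint\det\chi^{kl}\,da\,da'\le4\iint\det\Im\bigl(\diag(a,a')-Z(\ii s)\bigr)^{-1}da\,da'\le4\pi^2.
\]
As $s^{-2}\E N_s(N_s-1)=\nu^2\iint\E\Phi_s\,dy\,dy'$, it remains to show that $\Phi_s=0$ for small $s$, for almost all $(\Pi,y,y')$.

By the preceding discussion, $Z$ is analytic near $0$ and $Z_{12}(0)\ne0$. For $x\in[-s,s]$, the two eigenvalues of $\diag(a,a')-Z(x)$ differ by at least $2|Z_{12}(x)|$. Each of them is strictly decreasing in $x$, and varies by at most $2s\sup_{[-s,s]}\|Z'\|$. So if $s$ is below a bound independent of $a,a'$, this matrix is singular at no more than one point $x\in[-s,s]$, and its kernel there is one-dimensional. The matrix $-\chi^{kl}$ is the sum of the residues of $T^{kl}$ in $[-s,s]$, and the range of a residue lies in that kernel. Hence $\det\chi^{kl}=0$, and dominated convergence completes the proof.
\end{proof}

\section{Concluding remarks}
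The arrangement of the inclusions enters only through their separation and the assumptions (A1), (A2). The randomness that survives homogenisation comes from the boundedly many inclusions whose resonant frequencies, shifted by their interaction with the matrix, lie within $O(\e^d)$ of the driving frequency. The principal value in \eqref{beta} is the averaged effect of the other inclusions, while the imaginary part measures the density of these few.

Three restrictions have been used. The band is generated by one simple mode with non-zero mean; overlapping bands and multiple modes are not covered. The stiffnesses are independent of each other and of the geometry, so random variations of size and shape are not covered either. Finally, the condition $d\le3$ makes the Green function square integrable, which Lemma \ref{fluct} requires. We have not estimated the rate of convergence in Theorem \ref{main}.

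The sample $\Omega$ has been fixed throughout. The behaviour of \eqref{formal} as $\Omega$ increases to $\mathbb R^d$, and in particular whether it has a localisation transition in dimension three as $b$ and $\nu$ vary, is left open.

\end{document}
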